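\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\renewcommand{\O}{\operatorname{O}}
\renewcommand{\Re}{\operatorname{Re}}
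\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Weighted low-lying zeros beyond the transition]
{Weighted low-lying zeros of $\GL(2)$ $L$-functions beyond the transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We weight holomorphic newforms by the central $L$-value, or by that of a quadratic
base change, and average over squarefree levels. We show that all $n$-level densities
of the low-lying zeros are then symplectic for total Fourier support less than $2$.
More generally, a product of up to five central values produces a Bessel point process,
in an explicit range of support. No unproved hypothesis is used. The method also gives
the $\SO(\mathrm{even})$ and $\SO(\mathrm{odd})$ density theorems of Iwaniec, Luo and
Sarnak on average over the level, for all $n$ and without the Riemann Hypothesis. It
shows that the central value is nonzero for at least two thirds of the even forms, in
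harmonic density.
\end{abstract}

\maketitle

\section{Introduction}

Katz and Sarnak predict that in a family of $L$-functions, the zeros near the central
point behave like the eigenvalues near $1$ of a large random matrix from a compact
classical group, \cite{KS}. For a newform $f$ of fixed weight and of level about $Q$,
write the nontrivial zeros of $L(s,f)$ as $\frac12+i\gamma_f$, and set
\[\D(f,\phi)=\sum_{\gamma_f}\phi\Bigl(\frac{\gamma_f\log Q}{2\pi}\Bigr).\]
Here $\phi$ is an even Schwartz function whose Fourier transform
$\widehat\phi(y)=\int\phi(x)e^{-2\pi ixy}dx$ has compact support. Thus $\phi$ is entire,
and $\gamma_f$ need not be real. The classical limiting densities which concern us are
\[W_{\Sp}(x)=1-\frac{\sin 2\pi x}{2\pi x},\qquad
W_{\SO(\mathrm{even})}(x)=1+\frac{\sin 2\pi x}{2\pi x},\]
and $W_{\SO(\mathrm{odd})}=\delta_0+W_{\Sp}$. If $\widehat\phi$ is supported in $(-1,1)$,
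the sine term cannot be told apart from $\frac12\delta_0$. The oscillation which is
characteristic of random matrices is seen only past the transition at $\pm1$.

Following an observation of Kowalski, Saha and Tsimerman on Siegel modular forms
\cite{KST}, Knightly and Reno showed that weighting newforms by $L(\frac12,f)$, or by
$L(\frac12,f)L(\frac12,f\times\chi)$, turns the orthogonal density into the symplectic
one, \cite{KR}. Their results stop at the transition, and they raise the problem of
going further. Fazzari conjectured the density for the weight $L(\frac12,f)^r$,
\cite{Fa}. Wei, Yang and Zhao confirmed it for $r\le3$ with support at most
$(-\frac12,\frac12)$, \cite{WYZ}.

In this paper we pass the transition unconditionally by averaging over the level. Fix an
even weight $k\ge2$ and a primitive real character $\chi$ of conductor $D\ge1$. Let $\N$
be the set of squarefree $N$ with $\chi(-N)=1$, and let $\F_N$ be the set of newforms of
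weight $k$ on $\Gamma_0(N)$. For $f\in\F_N$, let $\e_f$ be the root number and
$\omega_f$ the harmonic weight \eqref{omega}. Fix a nonnegative, nonzero
$\Phi\in C_c^\infty(0,\infty)$, and define
\[\Sm(A)=\sum_{N\in\N}\Phi\Bigl(\frac NQ\Bigr)\sum_{f\in\F_N}\omega_fA(f),\qquad
\E^w(A)=\frac{\Sm(wA)}{\Sm(w)}.\]
For $r\ge0$, let $\mathcal B_r$ be the determinantal point process on $(0,\infty)$ with
kernel
\[K_r(x,y)=\pi^2\sqrt{xy}\int_0^1J_{r-\frac12}(\pi xt)J_{r-\frac12}(\pi yt)\,t\,dt,\]
together with its mirror image in the origin. Then $\mathcal B_0$ is the
$\SO(\mathrm{even})$ process, and $\mathcal B_1$ is the symplectic process. Finally, put
\[\sigma(\rho)=\min\bigl(2,\,3-\tfrac\rho2\bigr).\]

\begin{theorem}\label{llz}
Let $r,r'\ge0$ be integers with $1\le r+r'\le5$, and with $r'=0$ if $\chi$ is trivial.
Define the weight
\begin{equation}\label{w}
w_f=L(\tfrac12,f)^r\,L(\tfrac12,f\times\chi)^{r'}.
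\end{equation}
Let $\phi_1,\dots,\phi_n$ be even Schwartz functions with $\widehat\phi_j$ supported in
$[-\sigma_j,\sigma_j]$, where $\sigma_1+\dots+\sigma_n<\sigma(r+r')$. Then
\[\lim_{Q\to\infty}\E^w\Bigl(\prod_{j=1}^n\D(f,\phi_j)\Bigr)
=\bE\prod_{j=1}^n\sum_{x\in\mathcal B_r}\phi_j(x).\]
In particular, for the weights $L(\frac12,f)$ and $L(\frac12,f)L(\frac12,f\times\chi)$,
\[\lim_{Q\to\infty}\E^w(\D(f,\phi))=\int_{-\infty}^\infty\phi(x)W_{\Sp}(x)\,dx\]
whenever $\widehat\phi$ is supported in $(-2,2)$.
\end{theorem}

\begin{remarks}
(1) The weights are nonnegative, \cite{Gu}. By inclusion-exclusion, these joint moments
determine the $n$-level densities with the same total support.

(2) For $r+r'=1,2,3,4,5$, the bound on the support is $2,2,\frac32,1,\frac12$
respectively. The one-level density is $K_r(|x|,|x|)$. By \cite[Theorem 2.4]{Fa} and the
description of $\mathcal B_r$ in \S\ref{zeros}, this is the density conjectured by
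Fazzari.
\end{remarks}

With no central value in the weight, the method gives the following two results.

\begin{theorem}\label{split}
Let $\chi$ be trivial, and let $w_f=1+\e_f$ (resp.\ $w_f=1-\e_f$). If
$\sigma_1+\dots+\sigma_n<2$, then $\E^w(\prod_j\D(f,\phi_j))$ converges to the
corresponding moment of the $\SO(\mathrm{even})$ (resp.\ $\SO(\mathrm{odd})$) process.
\end{theorem}

\begin{theorem}\label{nonv}
Let $\chi$ be trivial, and let $w_f=1+\e_f$. Then
\[\liminf_{Q\to\infty}\E^w\bigl(\one_{L(\frac12,f)\ne0}\bigr)\ge\frac23.\]
\end{theorem}

For $n=1$ and individual levels, the conclusion of Theorem \ref{split} was obtained by
Iwaniec, Luo and Sarnak under the Generalized Riemann Hypothesis (GRH), \cite{ILS}.
Higher moments were first studied by Hughes and Miller, \cite{HM}. Theorem \ref{nonv}
should be compared with the unconditional proportion $\frac12$ of Iwaniec and Sarnak for
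individual levels, \cite{IS}. Under GRH, Chandee, Li and Milinovich obtain $0.698$ on
average over squarefree levels, without harmonic weights, \cite{CLM}. Table \ref{tab}
lists the closest density theorems.

\begin{table}[ht]
\begin{tabular}{l|c|c|c|l}
Weight&Level&Support&Hypothesis&References\\ \hline
$1$&prime&$\Theta_k<2$&none&\cite{DFS}\\
$1$&averaged&$4$&GRH&\cite{BCL}, \cite{CLL}\\
$1\pm\e_f$&squarefree&$2$&GRH&\cite{ILS}\\
$1\pm\e_f$&averaged&$3$&GRH&\cite{CLM}\\
$L(\frac12,f)$&prime&$1-\frac1k$&none&\cite{KR}\\
$L(\frac12,f)L(\frac12,f\times\chi)$&prime&$1$&none&\cite{KR}\\
$L(\frac12,f)^2$, $L(\frac12,f)^3$&prime&$\frac14$, $\frac12$&none&\cite{WYZ}\\ \hline
$1\pm\e_f$&averaged&$2$&none&Theorem \ref{split}\\
\eqref{w}&averaged&$\sigma(r+r')$&none&Theorem \ref{llz}
\end{tabular}
\medskip
\caption{Density theorems for newforms of fixed weight.}\label{tab}
\end{table}

We also find the weighted distribution of the normalized Hecke eigenvalues $\lambda_f(p)$
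at a fixed prime. Let $\mu_\infty$ be the Sato-Tate measure on $[-2,2]$, and put
$L_p(x)=(1-xp^{-1/2}+p^{-1})^{-1}$.

\begin{theorem}\label{equi}
Let $w_f$ be as in Theorem \ref{llz}, fix a prime $p\nmid D$, and restrict to levels
prime to $p$. As $Q\to\infty$, the $\lambda_f(p)$ become equidistributed under $\E^w$
with respect to the probability measure proportional to
$L_p(x)^rL_p(\chi(p)x)^{r'}d\mu_\infty(x)$.
\end{theorem}

For $r'=0$ and individual prime levels, this is known for $r\le3$ and conjectured for all
$r$ (\cite{KR}, \cite{WYZ}). All of our results need the average over the level, and we
obtain nothing for six or more central values.

Here is the plan of the proof. Since $w_f=\e_fw_f$, the whole weighted average can be
computed with the Petersson formula twisted by the root number. In that formula the level
occurs in the argument of the Kloosterman sums, and not in their modulus. Poisson summation
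in the level then evaluates Dirichlet polynomials of length up to $Q^3$. This threshold
appears in \cite{CLM}, for a single sum over primes under GRH, and the idea of gaining
from the level goes back to \cite{IS}.

The main difficulty is the removal of oldforms. In \cite{ILS} and \cite{CLM} the forms of
low level are bounded individually using GRH. Without GRH the trivial bound loses up to a
factor of $Q$. We instead prove an estimate of large sieve type for the weighted averages
(Lemma \ref{apriori}), by an induction in which the functional equation is applied anew
at each lower level. The main terms are identified through averages of ratios of
characteristic polynomials, in the spirit of \cite{MS}.

\section{Preliminaries on modular forms}\label{prelim}

We write $A\lle B$ if $|A|\ll_\epsilon Q^\epsilon B$ for every $\epsilon>0$. A quantity is
\emph{negligible} if it is $O(Q^{-A})$ for every $A$. Lengths and auxiliary integers are
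at most a fixed power of $Q$, unless stated otherwise. We often use the fact that the
number of $g\le Q^{O(1)}$ with $g\mid L^\infty$ is $\lle1$.

For a cusp form $F=\sum\lambda_F(m)m^{(k-1)/2}e(mz)$ on $\Gamma_0(N)$, put
\begin{equation}\label{omega}
\omega_F=\frac{\Gamma(k-1)}{(4\pi)^{k-1}\|F\|_N^2},\qquad
\|F\|_N^2=\iint_{\Gamma_0(N)\backslash\mathbf H}|F(z)|^2y^{k-2}dx\,dy.
\end{equation}
Let $\X=\{1,\chi\}$, which has one element if $\chi$ is trivial. For $\psi\in\X$ of
conductor $D_\psi$, let
\[\Gamma_\psi(v)=\Bigl(\frac{D_\psi\sqrt N}{2\pi}\Bigr)^v\frac{\Gamma(\frac k2+v)}{\Gamma(\frac k2)}.\]
If $f\in\F_N$ and $(N,D)=1$, then $\Gamma_\psi(v)L(\frac12+v,f\times\psi)$ is entire, and
it is multiplied by $\psi(-N)\e_f$ under $v\mapsto-v$.

\subsection{Hecke polynomials}
Consider formal series $\sum b(m,d)u(m)z(d)$, multiplied according to the rules
\[z(d)z(d')=z(dd'),\qquad u(m)u(n)=\sum_{d\mid(m,n)}z(d)\,u(mn/d^2).\]
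The \emph{degree} of $u(m)z(d)$ is $md^2$, so degrees multiply. A \emph{polynomial of
length $Y$} is a series supported in degrees at most $Y$, with coefficients $\lle1$.
A newform $f\in\F_N$ gives a homomorphism $A\mapsto A(f)$ on polynomials by
\[u(m)\mapsto\frac{\lambda_f(m)}{\sqrt m},\qquad z(d)\mapsto z_N(d)=\frac{\one_{(d,N)=1}}d.\]
The formal version of $L(\frac12+v,f\times\psi)$ is
\[\bL(v,\psi)=\sum_m\frac{\psi(m)u(m)}{m^v}
=\prod_p\Bigl(1-\frac{\psi(p)u(p)}{p^v}+\frac{\psi(p)^2z(p)}{p^{2v}}\Bigr)^{-1}.\]
We abbreviate $\bL(v)=\bL(v,1)$.

\subsection{Petersson formulas}
Let $N$ be squarefree. For $N=LM$, $f\in\F_M$, and signs $\tau=(\tau_p)_{p\mid L}$
extended multiplicatively, put $F=\sum_{d\mid L}\tau_d\,d^{k/2}f(dz)$. These forms are
eigenfunctions of the Atkin-Lehner involutions, and they form an orthogonal basis of
$S_k(N)$. The Fricke eigenvalue of $F$ is $i^k\e_F$, where $\e_F=\tau_L\e_f$. By
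\cite[Lemma 2.4]{ILS},
\begin{equation}\label{norm}
\|F\|_N^2=\|f\|_M^2\prod_{p\mid L}2\bigl(p+1+\tau_p\sqrt p\,\lambda_f(p)\bigr).
\end{equation}
For $\iota\in\{0,1\}$ define a linear functional by summing over this basis:
\[\Delta_N^\iota(u(m)z(d))=z_N(d)\sum_F\omega_F\e_F^\iota\frac{\lambda_F(m)}{\sqrt m}.\]
Its new part is $\Delta_N^{*\iota}(A)=\sum_{f\in\F_N}\omega_f\e_f^\iota A(f)$. Put
$J(x)=2\pi J_{k-1}(4\pi x)$. The Petersson formulas for the pairs of cusps
$(\infty,\infty)$ and $(\infty,0)$ state that
\begin{align}
\label{pet0}\Delta_N^0(u(m))&=\one_{m=1}+\frac{i^k}{\sqrt m}\sum_{N\mid c}
\frac{S(m,1;c)}cJ\Bigl(\frac{\sqrt m}c\Bigr),\\
\label{pet1}\Delta_N^1(u(m))&=i^k\one_{m=N=1}+\frac1{\sqrt{mN}}\sum_{(c,N)=1}
\frac{S(m\overline N,1;c)}cJ\Bigl(\frac{\sqrt{m/N}}c\Bigr)
\end{align}
for all $m\ge1$ (see \cite{DI}, and \cite{KY} for the Kloosterman sums).

\subsection{Oldforms}
For $a,b\ge0$ define
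\begin{equation}\label{t}
t_p^\iota(a,b)=\begin{cases}(-1)^\iota\bigl(p^{-a-1}-p^{b-a}\one_{b<a}\bigr)
&\text{if }a+b\equiv\iota\bmod2,\\0&\text{otherwise.}\end{cases}
\end{equation}
Note that $|t_p^\iota(a,b)|\le1/p$. Define a linear operator by
\[T_p^\iota\bigl(u(p^am)z(d)\bigr)=\one_{p\nmid d}\sum_{b\ge0}t_p^\iota(a,b)\,u(p^bm)z(d)
\qquad(p\nmid m),\]
and put $T_L^\iota=\prod_{p\mid L}T_p^\iota$. By Deligne's bound, our functionals
converge absolutely on the resulting series.

\begin{lemma}\label{sieve}
For squarefree $N$ and any $Z\ge1$,
\begin{equation}\label{trunc}
\Delta_N^{*\iota}=\sum_{\substack{LM=N\\L\le Z}}\mu(L)\,\Delta_M^\iota\circ T_L^\iota
-\sum_{\substack{LM=N\\L>Z}}\Bigl(\sum_{\substack{L'\mid L\\L'\le Z}}\mu(L')\Bigr)
\Delta_M^{*\iota}\circ T_L^\iota.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that $\Delta_N^\iota=\sum_{LM=N}\Delta_M^{*\iota}\circ T_L^\iota$,
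since \eqref{trunc} follows on inserting this into the first sum. Fix $f\in\F_M$ and
$p\mid L$, and suppose $p^a\,\|\,m$. By \eqref{norm}, the sum over $\tau_p$ replaces the
factor $u(p^a)$ by
\[p^{-a/2}\sum_{\tau=\pm1}\tau^\iota\,
\frac{\lambda_f(p^a)+\tau\sqrt p\,\lambda_f(p^{a-1})}{2(p+1+\tau\sqrt p\,\lambda_f(p))}.\]
Evaluate all symbols at $f$, with $u(p^a)=0$ for $a<0$, and put
\[U=\sum_{j\ge0}u(p^{2j})=\frac{p(p+1)}{(p+1)^2-p\lambda_f(p)^2}.\]
For $\iota=1$ the expression above is $(u(p^{a-1})-u(p^{a+1}))U/(p+1)$. For $\iota=0$ it
is $U/p$ if $a=0$, and $(u(p^a)-u(p^{a-2}))U/(p^2+p)$ if $a\ge1$. By the Hecke relations,
\[u(p^a)U=\sum_{b\equiv a\bmod2}u(p^b)\sum_{i=\max(0,a-b)}^ap^{-i}.\]
Substituting this gives the coefficients \eqref{t}.
\end{proof}

\section{Averages of Hecke eigenvalues over the level}\label{avg}

Fix $0\le\rho\le5$ and $\chi_1,\dots,\chi_\rho\in\X$. Put $\kappa=\max(0,\frac\rho2-1)$,
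so that $\sigma(\rho)=2-\kappa$. A \emph{smooth sum of shape $(R,Y,Y')$} is a family of
polynomials
\[W_N=\sum_{n_1,\dots,n_\rho}V(N,n_1,\dots,n_\rho)\prod_{i=1}^\rho\chi_i(n_i)u(n_i)\]
with $V$ as follows. It is a smooth function on $(0,\infty)^{\rho+1}$, supported where
\[N\asymp R,\qquad n_i\ge\tfrac12,\qquad n_1n_2\le Y,\qquad n_3\cdots n_\rho\le Y',\]
with absent variables omitted. Moreover $V$ and each of its derivatives with respect to
the logarithms of the variables is $\lle1$. Hence its Mellin transform at a purely
imaginary point is $\lle1$, and is negligible unless all coordinates of the point are
$\lle1$.

We now describe the main term. For a prime $p$ put
\[\theta_0(s)=1+\frac{p^{-2s}}{p-1},\qquad\theta_a(s)=p^{a(s-1)}(1-p^{-2s})\quad(a\ge1).\]
For $\psi\in\X$ define a local functional $\M_p=\M_{p,\psi,s}$ by
\begin{multline}\label{Mp}
\M_p\bigl(u(p^a)z(p^j)\bigr)=\frac{\psi(p^a)}{p+1}\Bigl\{p^{1-j}\theta_a(s)\\
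+\one_{j=0,\ p\nmid D}\Bigl(p^{a(s-1)}-p^s\sum_{b\ge0}t_p^1(a,b)\theta_b(s)\Bigr)\Bigr\}.
\end{multline}
If $p\mid D_\psi$, we replace $\theta_0(s)$ here by $\theta_0(0)p^{-2sv_p(D)}$. Let
$\M_{\psi,s}=\zeta(2)^{-1}\bigotimes_p\M_p$. On each monomial this product converges
for $0<\Re s<1$.

At $s=0$ we have $\theta_0=p/(p-1)$ and $\theta_a=0$ for $a\ge1$, so \eqref{Mp} becomes
\begin{equation}\label{M0}
\M_{p,\psi,0}\bigl(u(p^a)z(p^j)\bigr)=\frac{p^{2-j}}{p^2-1}\one_{a=0}
+\frac{p^{-a}}{p+1}\one_{j=0,\ 2\mid a,\ p\nmid D}.
\end{equation}
This does not depend on $\psi$, and it is integration against a positive measure. The
first term is a multiple of $\mu_\infty$, with $u(p)=x/\sqrt p$ and $z(p)=1/p$. The
second gives equal mass to the two points $u(p)=\pm1/p$, $z(p)=0$. Finally, put
\[\M^0=\zeta(2)^{-1}\bigotimes_p(1-p^{-1})\M_{p,1,0},\qquad
g(s)=(2\pi)^{2s}\frac{\Gamma(\frac k2-s)}{\Gamma(\frac k2+s)}.\]

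\begin{proposition}\label{key}
Fix a small $\delta>0$, and put $\eta=\delta/100$. Let $P$ be any polynomial of length
$Q^{\sigma(\rho)-2\delta}$.
\begin{enumerate}
\item[(a)] If $W$ is a smooth sum of shape $(Q,Q^{1+\eta},Q^{\kappa+\eta})$, then
\begin{multline*}
\sum_{N\in\N}\Delta_N^{*1}(W_NP)=\frac1{|\X|}\sum_{\psi\in\X}\frac1{2\pi i}\int g(s)
\int_0^\infty\M_{\psi,s}(W_xP)\,\frac{dx}{x^s}\,ds\\+O(Q^{1-\eta}),
\end{multline*}
where $s$ runs over any vertical line in the strip $0<\Re s<1$.
\item[(b)] If $\chi$ is trivial and $\rho=0$, then
$\Sm(P)=Q\,\M^0(P)\int\Phi+O(Q^{1-\eta})$.
\end{enumerate}
\end{proposition}

We postpone the proof to \S\ref{proof}, and first derive the theorems from it.

\section{Weighted equidistribution of Hecke eigenvalues}\label{eigen}

We treat two settings in parallel. In the \emph{arithmetic setting}, $\LL=\log Q$ and
$\zz(v)=\zeta(1+v)$. In the \emph{matrix setting}, $\LL$ is a large even integer, and
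$(U_\psi)_{\psi\in\X}$ is Haar distributed on the subgroup of $\O(\LL)^\X$ where the
determinants agree. We denote the common determinant by $\e$ and the expectation by
$\bE_\LL$, and we put
\[\bL(v,\psi)=\det(1-e^{-v}U_\psi),\qquad\Gamma_\psi(v)=e^{\LL v/2},\qquad
\zz(v)=(1-e^{-v})^{-1}.\]
Again $\Gamma_\psi(v)\bL(v,\psi)$ is multiplied by $\e$ under $v\mapsto-v$. The weight is
$w=\bL(0)^r\bL(0,\chi)^{r'}$.

For $h\in C_c^\infty(\R)$ let $\widetilde h(v)=\int h(y)e^{vy}dy$. In both settings define
\[\Pi(h)=\frac1{2\pi i}\int_{(3/\LL)}\frac{\bL'}{\bL}(v)\,\widetilde h(\LL v)\,dv,\qquad
\Upsilon(h)=\frac\LL{2\pi i}\int_{(3/\LL)}\frac{\widetilde h(\LL v)}{\bL(v)}\,dv.\]
In the arithmetic setting these integrals are taken term by term. They multiply the terms
of degree $m$ in $\LL^{-1}\bL'/\bL$ and $1/\bL$ by $h(\log m/\LL)$. So they are
polynomials of length $Q^\sigma$ if $h$ is supported in $[-\sigma,\sigma]$.

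\begin{theorem}\label{compare}
Let $\rho=r+r'\le5$ and $\iota\in\{0,1\}$, and assume that $\chi$ is trivial if $\rho=0$.
Let
\[P=\Pi(h_1)\cdots\Pi(h_n)\Upsilon(h_{n+1})\cdots\Upsilon(h_{n+n'}),\]
where $h_j$ is supported in $[-\sigma_j,\sigma_j]$ and $\sum\sigma_j<\sigma(\rho)$. Put
$r_0=r-n'$ and $\nu=\frac12r_0(r_0-1)+\frac12r'(r'-1)$. Then for any
$\Phi\in C_c^\infty(0,\infty)$, both limits below exist, and
\[\lim_{Q\to\infty}\frac{\Sm(\e^\iota wP)}{Q(\log Q)^\nu}
=C\Bigl(\int\Phi\Bigr)\lim_{\LL\to\infty}\frac{\bE_\LL(\e^\iota wP)}{\LL^\nu}.\]
Here $C>0$ depends only on $\chi$, $r_0$ and $r'$.
\end{theorem}

\begin{proof}
Choose a small $\delta>0$ with $\sum\sigma_j<\sigma(\rho)-2\delta$, and put
$\eta=\delta/100$. Let $\chi_1,\dots,\chi_\rho$ consist of $r$ copies of $1$ and $r'$
copies of $\chi$. If $\rho\ge1$ then $w=\e w$. So we may take $\iota=1$, apart from the
case $\rho=\iota=0$, which we treat last.

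\emph{Step 1: the weight is a smooth sum.} Let $G=\widetilde h_0$, where $h_0$ is even,
is supported in $(-\frac\eta4,\frac\eta4)$, and has integral $1$. For
$I\subseteq\{1,\dots,\rho\}$ put
\[S_I=\frac1{\pi i}\int_{(3/\LL)}\prod_{i\in I}\Gamma_{\chi_i}(v)\bL(v,\chi_i)\,
G(\LL v)\frac{dv}v.\]
The functional equation gives $S_I=\prod_{i\in I}\bL(0,\chi_i)$ whenever $\e^{|I|}=1$.
For $\rho\ge2$ it follows that $w=S_{\{1,2\}}S_{\{3,\dots,\rho\}}$, since both sides
vanish when $\e=-1$. For $\rho=1$ we use instead
\[w=\frac1{2\pi i}\int_{(3/\LL)}e^{(1+\eta/2)\LL v}\,\bL(v,\chi_1)\,G(\LL v)\frac{dv}v.\]
Moving the contour to the left shows that this is exact for matrices, and holds up to a
negligible error for newforms.

Moving the contours to the right shows that the terms of $S_I$ of degree exceeding
$Q^{|I|/2+\eta/2}$ are negligible. Hence $\Phi(N/Q)w$ is a smooth sum of shape
$(Q,Q^{1+\eta},Q^{\kappa+\eta})$ plus a negligible tail. We apply Proposition
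\ref{key}(a), and restore the tail in the main term.

\emph{Step 2: reduction to ratios.} Write
\[\frac{\bL'}\bL(v)=\frac1{2\pi i}\oint_{|v'|=1/\LL}\frac{\bL(v+v')}{\bL(v)}\frac{dv'}{v'^2}.\]
Then $wP$ is an integral of the ratios
\[\mathbf A(\alpha,\beta)=\frac{\prod_{i\le\rho+n}\bL(\alpha_i,\chi_i)}
{\prod_{j\le n+n'}\bL(\beta_j)},\]
where $\chi_i=1$ for $i>\rho$, and all real parts lie in $[2/\LL,4/\LL]$. Rescale the
variables of integration by $\LL$. The kernel of this integral is then dominated by a
fixed rapidly decreasing function. It converges pointwise to the same limit in both
settings, because $\Gamma_\psi(v/\LL)\to e^{v/2}$. Define
\begin{align*}
Y(\alpha,\beta)&=\frac{\prod_{i<i',\,\chi_i=\chi_{i'}}\zz(\alpha_i+\alpha_{i'})
\prod_{j\le j'}\zz(\beta_j+\beta_{j'})}{\prod_{i:\,\chi_i=1}\prod_j\zz(\alpha_i+\beta_j)},\\
Y_\psi(s)&=\zz(2s)\prod_{i:\,\chi_i=\psi}\frac{\zz(\alpha_i-s)}{\zz(\alpha_i+s)}\cdot
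\Bigl(\prod_j\frac{\zz(\beta_j+s)}{\zz(\beta_j-s)}\Bigr)^{\one_{\psi=1}}.
\end{align*}
The net number of factors $\zz$ is $\nu$ in $Y$, and $1$ in $Y_\psi$.

\emph{Step 3: the Euler product.} Put $x_i=\chi_i(p)p^{-\alpha_i}$ and $y_j=p^{-\beta_j}$.
In the factor of $\mathbf A$ at $p$, the coefficients of $u(p)$ and of $z(p)$ are
\[\sum_ix_i-\sum_jy_j\qquad\text{and}\qquad
\sum_{i<i'}x_ix_{i'}+\sum_{j\le j'}y_jy_{j'}-\sum_{i,j}x_iy_j.\]
Suppose that the real parts of $s,\alpha_i,\beta_j$ are at most $\frac1{100}$ in absolute
value. By \eqref{t} and \eqref{Mp}, we have $\M_p(u(p^a)z(p^j))\ll p^{-0.9(a+j)}$. Up to
$O(p^{-1.9})$, we also have
\[\M_p(1)=1+p^{-1-2s},\quad\M_p(u(p))=\psi(p)(p^{s-1}-p^{-s-1}),\quad\M_p(z(p))=p^{-1}.\]
Therefore, when $0<\Re s<\Re\alpha_i,\Re\beta_j$, the series $\M_{\psi,s}(\mathbf A)$
converges absolutely, and
\begin{equation}\label{euler}
\M_{\psi,s}(\mathbf A)=Y(\alpha,\beta)\,Y_\psi(s)\,H_\psi(s,\alpha,\beta).
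\end{equation}
Here $H_\psi$ is an Euler product with factors $1+O(p^{-3/2})$. If $\chi$ is nontrivial,
this product is multiplied by finitely many factors $L(1+\cdot,\chi)^{\pm1}$, evaluated at
sums and differences of the variables.

At $s=0$ the factors $L(1+\cdot,\chi)^{\pm1}$ which involve $s$ cancel in pairs. At
$\alpha=\beta=0$, the factor of $\mathbf A$ at $p$ is that of
$\bL(0)^{r_0}\bL(0,\chi)^{r'}$, which is positive on the support of the measure
\eqref{M0}. Hence $H=H_\psi(0,0,0)$ is positive, and depends only on $\chi,r_0,r'$.

\emph{Step 4: the arithmetic limit.} Take $\Re s=1/\LL$ in Proposition \ref{key}(a). The
kernel of Step 2 depends on the level $x$ only through a factor $(x/Q)^{v_0}$, where $v_0$
is a linear form in the $\alpha_i$. So the integral over $x$ gives
$Q^{1-s}\int\Phi(y)y^{v_0-s}dy$, which decays rapidly in $\Im(s-v_0)$.

On our contours, \eqref{euler} is $O(\LL^{O(1)})$. We may therefore assume that
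$|\alpha_i|,|\beta_j|\le\LL^{-1/2}$ and $|\Im s|\le\LL$, with an error $O(Q\LL^{-A})$
for every $A$. Move this segment to $\Re s=\LL^{-1/2}$. By the classical zero-free regions
for $\zeta(s)$ and for the fixed function $L(s,\chi)$, we cross only the poles
$s=\alpha_i$, and the new contour contributes $O(Q\LL^{-A})$.

Write the residues as an integral over a clockwise rectangle. We take its left side on
$\Re s=1/\LL$, and its other sides at distance $1/\LL$ beyond the extreme $\alpha_i$.
After rescaling, $\LL^{-\nu-1}YY_\psi$ is bounded there by a fixed polynomial in the
rescaled variables, since $\zz(v)\asymp1/|v|$ for small $v$. By dominated convergence,
\[\lim_{Q\to\infty}\frac{\Sm(\e wP)}{Q\LL^\nu}=\frac H{|\X|}\Bigl(\int\Phi\Bigr)\mathcal I.\]
Here $\mathcal I$ is the integral, against the limiting kernel, of
\begin{equation}\label{limit}
\sum_{\psi\in\X}\frac1{2\pi i}\oint e^{-s}\,Y(\alpha,\beta)Y_\psi(s)\,ds
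=\sum_ie^{-\alpha_i}Y(\alpha^{\{i\}},\beta),
\end{equation}
computed with $\zz(v)=1/v$. The notation $\alpha^S$ means that the signs of the
$\alpha_i$ with $i\in S$ are reversed. Where some $\alpha_i$ coincide, the right side is
defined by continuity.

\emph{Step 5: the matrix limit.} For large $\LL$, the ratios theorem for $\O(\LL)$ and
$\SO(\LL)$ \cite[\S1.1]{HPZ} states that
\begin{equation}\label{ratios}
\bE_\LL(\e^\iota\mathbf A)=\sum_{|S|\equiv\iota\bmod2}e^{-\LL\sum_{i\in S}\alpha_i}\,
Y(\alpha^S,\beta).
\end{equation}
For two matrices we apply it to each, noting that our measure has density
$1+\det U_1\det U_\chi$ with respect to the product of the Haar measures. By the residue
theorem, the terms with $|S|=1$ add up to
\begin{equation}\label{oneswap}
\sum_{\psi\in\X}\frac1{2\pi i}\int_{1/\LL-\pi i}^{1/\LL+\pi i}e^{-\LL s}\,
Y(\alpha,\beta)Y_\psi(s)\,ds.
\end{equation}
Both \eqref{ratios} and \eqref{oneswap} are given by power series in the $e^{-\alpha_i}$
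and $e^{-\beta_j}$, convergent in the unit polydisc. Multiply these variables by a common
factor tending to $0$. A term with $|S|\ge3$ then vanishes to order at least $3\LL-O(1)$.
So for $\iota=1$ the two series agree in total degree less than $3\LL-O(1)$.

By the supports of the $h_j$, the kernel of Step 2 annihilates every monomial of total
degree greater than
\[\bigl((1+\eta)+(\kappa+\eta)+(2-\kappa-2\delta)\bigr)\LL<(3-\delta)\LL.\]
We may thus replace \eqref{ratios} by \eqref{oneswap}. The dominated convergence argument
of Step 4 gives $\LL^{-\nu}\bE_\LL(\e wP)\to\mathcal I$. This proves the theorem for
$\iota=1$, with $C=H/|\X|$.

Lastly, let $\rho=\iota=0$. By Step 3, $\M^0(\mathbf A)=Y(\alpha,\beta)H_1(0,\alpha,\beta)$,
and we use Proposition \ref{key}(b). On the matrix side the kernel now annihilates
degrees above $(2-2\delta)\LL$, so only $S=\emptyset$ contributes to \eqref{ratios}.
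Dominated convergence gives the result with the same constant $C=H$.
\end{proof}

For $P=1$ and $\rho\ge1$ the matrix limit is positive. Indeed, the mean of $\det(1-U)^r$
over $\SO(\LL)$ is asymptotic to a positive multiple of $\LL^{r(r-1)/2}$, \cite{KeS}. Thus
\begin{equation}\label{mass}
\Sm(w)\asymp Q(\log Q)^{r(r-1)/2+r'(r'-1)/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{equi}]
Let $X$ be a polynomial in one variable. Then $\one_{p\nmid N}X(\lambda_f(p))$ is the
value at $f$ of the fixed Hecke polynomial $P=p\,z(p)X(\sqrt p\,u(p))$. Repeat Steps 1--4
with this $P$. Only the Euler factor at $p$ in \eqref{euler} changes. By \eqref{M0}, its
value at the origin becomes
\[\frac{p^2}{p^2-1}\int X(x)L_p(x)^rL_p(\chi(p)x)^{r'}d\mu_\infty(x).\]
Dividing by the case $X=1$ proves the assertion for polynomials. Since the weights are
nonnegative, it extends to all continuous functions.
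\end{proof}

\section{Low-lying zeros}\label{zeros}

The explicit formula \cite[(4.11)]{ILS}, which does not require GRH, gives
\begin{equation}\label{explicit}
\D(f,\phi)=\widehat\phi(0)+2\Pi(\widehat\phi)(f)
+\frac{\widehat\phi(0)\log(N/Q)+c(\phi,Q)}{\log Q},
\end{equation}
where $c(\phi,Q)$ is bounded and independent of $f$ and $N$. If $U_1$ has eigenvalues
$e^{i\theta}$, then Poisson summation gives the parallel identity
\begin{equation}\label{explicitM}
\sum_\theta\sum_{m\in\Z}\phi\Bigl(\frac{\LL(\theta+2\pi m)}{2\pi}\Bigr)
=\widehat\phi(0)+2\Pi(\widehat\phi).
\end{equation}

\begin{proof}[Proof of Theorems \ref{llz} and \ref{split}]
Expand $\prod_j\D(f,\phi_j)$ by \eqref{explicit}, and apply Theorem \ref{compare} with
$n'=0$ to each term. Powers of $\log(N/Q)$ can be absorbed into $\Phi$, so the last term
of \eqref{explicit} does not affect the limit. Now divide by $\Sm(w)$, using \eqref{mass}
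for the weights \eqref{w}, and $\bE_\LL(1\pm\e)=1$ for the weights $1\pm\e$. We find that
$\E^w(\prod_j\D(f,\phi_j))$ has the same limit as the $w$-weighted matrix average of the
product of the sums \eqref{explicitM}.

For $w=1+\e$, this is the Haar average over $\SO(\LL)$. For $w=1-\e$, the matrix has
eigenvalues $1$ and $-1$, and the others are distributed as in $\operatorname{USp}(\LL-2)$.
The scaling limits are the $\SO(\mathrm{even})$ and $\SO(\mathrm{odd})$ processes,
\cite{KS}. This proves Theorem \ref{split}.

The weight \eqref{w} vanishes unless $\e=1$, and on that component the $U_\psi$ are
independent. So $U_1$ has law proportional to $\det(1-U)^rdU$ on $\SO(\LL)$. By the Weyl
integration formula, the numbers $\cos\theta$ then form the Jacobi ensemble with weight
$(1-x)^{r-1/2}(1+x)^{-1/2}$. This ensemble is determinantal. In the variable
$\LL\theta/2\pi$ its kernel is uniformly bounded \cite[Theorem 7.32.2]{Sz}, and converges
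to $K_r$ by the Mehler-Heine formula \cite[Theorem 8.1.1]{Sz}. The limit depends only on
the exponent at $x=1$, so $\operatorname{USp}(\LL)$ weighted by $\det(1-U)^{r-1}$ has the
same limit. The joint moments of linear statistics are finite sums of integrals of the
$\phi_j$ against determinants of the kernel. Dominated convergence now gives Theorem
\ref{llz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonv}]
Let $h$ be real and supported in $(-1,1)$, with $h(0)=1$. We use $\Upsilon=\Upsilon(h)$
as a mollifier. Theorem \ref{compare} applies with $r=n'=0$, $1$ and $2$. In each case
$r_0=0$, so the constant $C$ is the same. Put $B=\frac12CQ\int\Phi$. Then
$\Sm(\frac{1+\e}2)\sim B$.

For the other two matrix averages, use \eqref{ratios} with $\iota=1$, and let the
$\alpha_i$ tend to $0$. In rescaled variables this gives
\[\bE_\LL\frac{\bL(0)}{\bL(\beta/\LL)}\to\frac12,\qquad
\bE_\LL\frac{\bL(0)^2}{\bL(\beta_1/\LL)\bL(\beta_2/\LL)}\to
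\frac12+\frac{\beta_1\beta_2}{4(\beta_1+\beta_2)},\]
with polynomial bounds that are uniform in $\LL$. Write
$(\beta_1+\beta_2)^{-1}=\int_0^\infty e^{-(\beta_1+\beta_2)y}dy$, and integrate against
$\widetilde h$. We obtain
\[\Sm\bigl(L(\tfrac12,f)\Upsilon\bigr)\sim B,\qquad
\Sm\bigl(L(\tfrac12,f)^2\Upsilon^2\bigr)\sim B\Bigl(1+\frac12\int_0^\infty h'(y)^2dy\Bigr).\]
By the Cauchy-Schwarz inequality, the lower limit in the theorem is at least
$(1+\frac12\int_0^\infty h'^2)^{-1}$. Letting $h$ approach $1-y$ on $[0,1]$ gives
$\frac23$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{proof}

\subsection{Bilinear forms in Kloosterman sums}
Fix $\varpi\in C_c^\infty(0,\infty)$ with $\sum_T\varpi(x/T)=1$, where $T$ runs over the
integral powers of $2$. Put $J_T(x)=J(x)\varpi(x/T)$ and $T_1=\max(1,T)$. For every $A$,
\begin{equation}\label{mellinJ}
\int_0^\infty J_T(x)x^{it}\frac{dx}x\ll\min(T,T^{-1})\Bigl(1+\frac{|t|}{T_1}\Bigr)^{-A}.
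\end{equation}
For $T\le1$ this follows from the power series of $J$. For $T\ge1$, write $J(x)$ as a sum
of two terms $x^{-1/2}e(\pm2x)$ times a non-oscillating factor. Then use the second
derivative test if $|t|\asymp T$, and integrate by parts otherwise.

We also need the hybrid large sieve inequality
\begin{equation}\label{LS}
\sum_{c\le C}\ \sideset{}{^*}\sum_{y\bmod c}\int_{-T}^T\Bigl|\sum_{n\le Y}a_nn^{it}
e\Bigl(\frac{ny}c\Bigr)\Bigr|^2dt\ll(C^2T+Y)\sum|a_n|^2\qquad(T\ge1).
\end{equation}
It follows from the additive large sieve and Gallagher's lemma \cite[Theorem 1]{Ga}.

Define
\[K_M^T(m,n)=\frac1{\sqrt{mnM}}\sum_{(c,M)=1}\frac{S(m\overline M,n;c)}c
J_T\Bigl(\frac{\sqrt{mn/M}}c\Bigr),\]
and make $K_M^T$ a functional by $K_M^T(u(m)z(d))=z_M(d)K_M^T(m,1)$. By \eqref{pet1},
$\Delta_M^1=\sum_TK_M^T$, apart from the diagonal term at $M=1$. That term contributes
$\lle1$ below, and we ignore it. Selberg's identity
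\begin{equation}\label{selberg}
S(m,n;c)=\sum_{d\mid(m,n,c)}d\,S(mn/d^2,1;c/d)
\end{equation}
shows that $K_M^T(u(m)u(n))=K_M^T(m,n)$. By Weil's bound, the $T$ below a sufficiently
large negative power of $Q$ contribute negligibly. So only $O(\log Q)$ values of $T$
matter.

\begin{lemma}\label{bilinear}
Let $a_m,b_n\lle1$ be supported on $m\le Y_1$ and $n\le Y_2$, let $\xi_M$ be supported on
$M\asymp R$, and let $\ell\ge1$. Then
\begin{multline*}
\sum_{M,m,n}\xi_Ma_mb_nK_M^T(m,\ell n)\\
\lle\frac{\|\xi\|_2}{\sqrt R}\Bigl\{\frac{\min(1,T)}{\sqrt\ell}\bigl(R+\sqrt{RY_1}\bigr)
+\sqrt{Y_2}+\sqrt{Y_1Y_2/R}\Bigr\}.
\end{multline*}
\end{lemma}

\begin{proof}
We may assume that $m\asymp Y_1$ and $n\asymp Y_2$. Then $c\asymp C=C_0/T$, where
$C_0=\sqrt{\ell Y_1Y_2/R}$. Separate the variables in $J_T$ by Mellin inversion, open
$S(m\overline M,\ell n;c)$ as a sum of $e((m\overline My+\ell n\overline y)/c)$, and
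apply the Cauchy-Schwarz inequality in $c$, $y$ and $t$. By \eqref{mellinJ} it suffices
to consider $|t|\lle T_1$. By \eqref{LS}, the sum over $n$ has total mean square
$\lle(C^2T_1+\ell Y_2)/\ell$.

For the remaining sum, put
\[F(y)=\sum_ma_mm^{-(1+it)/2}e(my/c),\qquad\xi_M'=\xi_MM^{-(1-it)/2}.\]
The Plancherel formula on the group $(\Z/c\Z)^*$ gives
\[\sideset{}{^*}\sum_{y\bmod c}\Bigl|\sum_{(M,c)=1}\xi'_MF(\overline My)\Bigr|^2
=\sideset{}{^*}\sum_{y\bmod c}\Bigl|\sum_{(M,c)=1}\overline{\xi'_M}F(My)\Bigr|^2,\]
because the two functions of $y$ have Fourier coefficients of equal modulus. On the right,
the dependence on $t$ and $y$ is through $(mM)^{-it/2}e(mMy/c)$.

Remove the condition $(M,c)=1$ by a M\"obius sum over $g\mid(M,c)$, and apply the
Cauchy-Schwarz inequality to that sum. For given $g$ the modulus drops to $c/g$, and each
reduced class modulo $c/g$ occurs at most $g$ times. So by \eqref{LS} in the variable
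$mM/g$, the total mean square is
\[\lle\sum_gg\Bigl(\frac{C^2T_1}{g^2}+\frac{RY_1}g\Bigr)\frac1R\sum_{g\mid M}|\xi_M|^2
\lle(C^2T_1+RY_1)\frac{\|\xi\|_2^2}R.\]
Altogether, the sum in the lemma is
\[\lle\frac{\|\xi\|_2}{\sqrt{R\ell}}\cdot\frac{\min(T,T^{-1})}C
(C^2T_1+RY_1)^{1/2}(C^2T_1+\ell Y_2)^{1/2}.\]
Both for $T\ge1$ and for $T\le1$, the expression following the first fraction is
$\ll C_0+\sqrt{\ell Y_2}+\min(1,T)(R+\sqrt{RY_1})$.
\end{proof}

Let $A_1,A_2$ be polynomials of lengths $Y_1,Y_2$. By the Hecke relation,
$u(\ell)A_1A_2$ is a sum over $d_1$, $d_2$ and $d_3\mid\ell$ of expressions
\begin{equation}\label{pieces}
z(d_1d_2d_3)\sum_{m\le Y_1}\sum_{n\le Y_2}a_mb_n\,u(m)\,u(\ell n/d_3),\qquad a_m,b_n\lle1.
\end{equation}
Since $\sum(d_1d_2d_3)^{-1}\lle1$, Lemma \ref{bilinear} with $|\xi_M|\le1$ gives
\begin{equation}\label{L1}
\sum_{M\asymp R}\mu^2(M)\bigl|\Delta_M^1(u(\ell)A_1A_2)\bigr|
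\lle R+\sqrt{RY_1}+\sqrt{Y_2}+\sqrt{Y_1Y_2/R}.
\end{equation}
This bound does not depend on $\ell$.

\subsection{Forms of low level}
The last term of \eqref{L1} is too large when $R$ is small. To deal with such levels, we
use the fact that $T_L^\iota$ preserves the structure of our sums.

\begin{lemma}\label{structure}
Let $L$ be squarefree. The following hold up to negligible errors.
\begin{enumerate}
\item[(a)] If $A_1,A_2$ are polynomials, then $T_L^\iota(u(\ell)A_1A_2)$ is a sum of
$\lle1$ terms $L^{-1}u(\ell')A_1'A_2'$, where $A_i'$ has the same length as $A_i$ and is
supported in degrees prime to $L$. If $\ell=1$, then $\ell'\mid L^\infty$.
\item[(b)] Let $W$ be a smooth sum and $P$ a polynomial. For $f\in\F_M$ with $(M,LD)=1$,
the value of $T_L^1(W_{LM}u(\ell)P)$ at $f$ is a sum of $\lle1$ terms
\[\frac1L\int_{|t_0|,\dots,|t_\rho|\lle1}b(t)M^{it_0}\prod_{i=1}^\rho
L(\tfrac12+it_i,f\times\chi_i)\cdot\bigl(u(\ell')P'\bigr)(f)\,dt.\]
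Here $b(t)\lle1$, the polynomial $P'$ has the same length as $P$, and $b,\ell',P'$ do not
depend on $M$ or $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $T_L^\iota$ kills multiples of $z(p)$ for $p\mid L$. Modulo these, $u$ is
completely multiplicative on the divisors of $L^\infty$. The operator also commutes with
multiplication by series supported in degrees prime to $L$.

Split every argument of $u$ into a divisor of $L^\infty$ and a part prime to $L$. There
are $\lle1$ choices for the divisors of $L^\infty$. If their product is $g$, then
$T_L^\iota u(g)$ is a combination of the $u(g')$ with $g'\mid L^\infty$, and its
coefficients are at most $1/L$. By Deligne's bound, the $g'$ beyond a large power of $Q$
contribute negligibly. This proves (a).

For (b), we are left with the sum $W_{LM}$ in which each $n_i$ runs over a fixed divisor
of $L^\infty$ times the integers prime to $L$. Apply Mellin inversion to $V$, and move
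all contours to the imaginary axis. This produces the functions
\[L(\tfrac12+it_i,f\times\chi_i)\prod_{p\mid L}
\Bigl(1-\frac{\chi_i(p)u(p)(f)}{p^{it_i}}+\frac{\chi_i(p)^2}{p^{1+2it_i}}\Bigr).\]
Multiply out the finite products, and combine them with $u(g')$ by the Hecke relations.
This gives $\lle1$ terms $u(g'')$ with coefficients $\lle1$.
\end{proof}

The next lemma is our substitute for GRH.

\begin{lemma}\label{apriori}
Let $1\le R\ll Q$, let $t_1,\dots,t_\rho\lle1$ be real, and let $P$ be a polynomial of
length $Q^{2-\kappa-2\delta}$. Then for any $\ell\le Q^{O(1)}$,
\[\sum_{\substack{N\le R\\(N,D)=1}}\mu^2(N)\Bigl|\sum_{f\in\F_N}\omega_f\e_f
\prod_{i=1}^\rho L(\tfrac12+it_i,f\times\chi_i)\cdot\bigl(u(\ell)P\bigr)(f)\Bigr|
\lle R+Q^{1-\delta}.\]
\end{lemma}

\begin{proof}
Let $H(\theta)$ be the statement that the left side is $\lle R^\theta(R+Q^{1-\delta})$
for all such $R,t_i,\ell,P$. It suffices to prove $H(\theta)$ for arbitrarily small
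$\theta>0$. We may restrict to $R/2<N\le R$, and fix the value of $\chi(-N)$.

We first claim that the product of the $L$-values is, up to a negligible error, $W_N(f)$
for a smooth sum of shape $(R,Y,Y')$ with $Y\lle R$ and $Y'\lle R^\kappa$. We use the
approximate functional equation \cite[Theorem 5.3, Proposition 5.4]{IK}. For $\rho=0$
there is nothing to prove. For $\rho=1$ we unbalance it so that the dual sum is
negligible. For $\rho\ge2$, the product of the last $\rho-2$ values is $B+\e_fB'$, where
$B$ and $B'$ are smoothly weighted sums of length $\lle R^\kappa$. The product of the
first two values has a root number which does not depend on $f$, so it is a smoothly
weighted sum of length $\lle R$. The same is true of $\e_f$ times this product, as we see
by first applying the functional equation to one factor. This proves the claim.

Now apply \eqref{trunc} to $\Delta_N^{*1}(W_Nu(\ell)P)$. By Mellin inversion, $W_NP$ is
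an integral of products $N^{it}A_1A_2$ against a measure of mass $\lle1$. Here $A_1$ is
the sum over $n_1,n_2$, of length $Y_1\lle R$, and $A_2$ is the rest, of length
$Y_2\lle Q^{2-2\delta}$. By Lemma \ref{structure}(a), and \eqref{L1} with $R/L$ in place
of $R$, the terms with $L\le Z$ contribute
\[\lle\sum_{L\le Z}\frac1L\bigl(R+\sqrt L\,Q^{1-\delta}\bigr)\lle\sqrt Z\,(R+Q^{1-\delta}).\]
Taking $Z=R$ proves $H(\frac12)$.

Suppose that $H(\theta)$ holds for some $0<\theta\le\frac12$, and take $Z=R^\theta$. By
Lemma \ref{structure}(b), the terms with $L>Z$ are sums of the kind under consideration,
at levels $M\le R/L$. They contribute
\[\lle\sum_{Z<L\le R}\frac1L\Bigl(\frac RZ\Bigr)^\theta(R+Q^{1-\delta})
\lle R^{\theta-\theta^2}(R+Q^{1-\delta}).\]
Since $\theta/2\le\theta-\theta^2$, this proves $H(\theta-\theta^2)$. The iterates of
$\theta\mapsto\theta-\theta^2$ tend to $0$.
\end{proof}

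\subsection{Poisson summation in the level}
We now prove part (a) of Proposition \ref{key}. Apply \eqref{trunc} with $Z=Q^{5\eta}$.
By Lemmas \ref{structure}(b) and \ref{apriori}, the terms with $L>Z$ contribute
\[\lle\sum_{Z<L\ll Q}\frac1L\Bigl(\frac QL+Q^{1-\delta}\Bigr)\lle\frac QZ.\]
In the other terms, Mellin inversion lets us replace $W_NP$ by $\Psi(N)A_1A_2$. Here
$\Psi$ is supported on $N\asymp Q$ and satisfies $x^j\Psi^{(j)}(x)\lle1$, and the
polynomials have lengths
\[Y_1\ll Q^{1+\eta},\qquad Y_2\ll Q^{2-2\delta+\eta}.\]
For $(N,D)=1$ we detect $\chi(-N)=1$ by $|\X|^{-1}\sum_\psi\psi(-N)$. Fix $\psi$ and $L$,
and put $R=Q/L$. By Lemma \ref{structure}(a) and \eqref{pieces}, we are left with a
combination, of total weight $\lle1/L$, of sums
\[B=\sum_{m\le Y_1}\sum_{n\le Y_2}a_mb_n\sum_M\xi(M)\psi(M)\Psi(LM)K_M^T(m,\ell n).\]
Here $\xi(M)=\mu^2(M)\one_{(M,LDd)=1}$ for some $d$, and $\ell\mid L^\infty$.

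The squarefree integers prime to $q$ have density
\[\mathfrak d(q)=\zeta(2)^{-1}\prod_{p\mid q}\frac p{p+1},\]
and they are equidistributed among the reduced classes modulo $q$. Put
\[G_c(m)=\one_{D_\psi\mid c}\sideset{}{^*}\sum_{y\bmod c}\psi(y)e(my/c),\]
so that $G_c(m)\lle(m,c)$. On opening the Kloosterman sum, we see that the function
$M\mapsto\xi(M)\psi(M)\one_{(M,c)=1}S(m\overline M,\ell n;c)$ has mean value
\begin{equation}\label{mean}
\mathfrak d(LDdc)\frac{G_c(m)G_c(\ell n)}{\varphi(c)}.
\end{equation}
Let $B^0$ be obtained from $B$ by replacing this function by its mean value, and the sum
over $M$ by an integral. Integrating by parts if $T\ge1$, we have
\[\int\Psi(Lx)J_T\Bigl(\frac{\sqrt{\ell mn/x}}c\Bigr)\frac{dx}{\sqrt x}
\lle\sqrt R\,\min(T,T^{-1}).\]
This integral vanishes unless $T^{-1}\asymp c\sqrt{R/\ell mn}$. Summing absolute values
over this range, we get
\begin{equation}\label{B0}
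B^0\lle R\min(1,T^2)\sum_{m,n,c}\frac{(m,c)(n,c)(\ell,c)}{\ell mn\,c}
\lle\frac R\ell\min(1,T^2).
\end{equation}

We claim that for $L\le Z$,
\begin{equation}\label{claim}
B-B^0\lle Q^{1-2\eta}.
\end{equation}
In Lemma \ref{bilinear} we now have
\[R+\sqrt{RY_1}\ll Q^{1+\eta/2}=Z^{1/2}Q^{1-2\eta},\qquad
\sqrt{Y_2}+\sqrt{Y_1Y_2/R}\ll Q^{1-\delta+4\eta}.\]
So if $\ell>Z$ or $T<1/Z$, then \eqref{claim} follows from that lemma and \eqref{B0}.

In the remaining case, replace $\xi$ by
\[\xi^\sharp(M)=\one_{(M,D)=1}\sum_{\substack{a^2\mid M\\a\le Z}}\mu(a)
\sum_{\substack{b\mid(M,Ld)\\b\le Z}}\mu(b).\]
The difference $\xi-\xi^\sharp$ is $\lle1$, and it is nonzero for only $\lle R/Z$ values
$M\asymp R$. By Lemma \ref{bilinear}, the replacement changes $B$ by $\lle Q^{1-2\eta}$.
It changes the density in \eqref{mean} by $\lle1/Z$. By the proof of \eqref{B0}, it
therefore changes $B^0$ by $\lle Q/Z$.

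For fixed $a,b,c,m,n$, the arithmetic factor is now periodic in $M$, with period at most
$Z^3cD$. The $j$-th derivative of the smooth factor is $\lle(T_1/R)^j$ times its trivial
bound. Since $T\ge1/Z$, $\ell\le Z$ and $R\ge Q/Z$, we have
\[\frac{Z^3cT_1}R\ll\frac{Z^4}R\sqrt{\frac{\ell Y_1Y_2}R}\ll Z^6Q^{\eta-\delta}\le Q^{-\delta/2}.\]
Hence, in the Poisson summation formula for the sum over $M$, all nonzero frequencies are
negligible. The zero frequency gives the mean value. This proves \eqref{claim}.

It remains to add up the terms $B^0$. The bound \eqref{B0} holds for all $L$, $\ell$ and
$T$, at the cost of a factor $(L\ell(1+1/T))^\epsilon$. So we may restore all $L>Z$, and
the negligible ranges of $\ell$ and $T$, with an error $\lle Q/Z$. The identity
\eqref{selberg} is preserved by taking mean values in $M$. The total is therefore a linear
functional of $A_1A_2$. Write $T_L^1u(m)=\sum_{m'}t_L(m,m')u(m')$. The value of this
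functional on $u(m)z(d)$ is
\begin{multline}\label{total}
\frac1d\sum_{(L,dD)=1}\mu(L)\psi(-L)\sum_{m'}t_L(m,m')
\sum_c\mathfrak d(LDdc)\frac{G_c(m')G_c(1)}{c\,\varphi(c)}\\
\times\int_0^\infty\Psi(Lx)J\Bigl(\frac{\sqrt{m'/x}}c\Bigr)\frac{dx}{\sqrt{m'x}}.
\end{multline}

The Gauss sum $G_c(1)$ vanishes unless $c=D_\psi c_1$ with $(c_1,D_\psi)=1$. In that case
\[G_c(m')G_c(1)=D_\psi\,\psi(-m')\,\mu(c_1)\,S(m',0;c_1).\]
By the parity condition in \eqref{t}, $\psi(Lm')=\psi(m)$ whenever $t_L(m,m')\ne0$. Insert
the Mellin-Barnes integral
\[J(y)=\frac1{2\pi i}\int_{(3/4)}g(s)y^{2s-1}ds.\]
Everything converges absolutely, and \eqref{total} becomes
\[\frac1{2\pi i}\int_{(3/4)}g(s)\,\Xi(s)\int_0^\infty\Psi(x)\frac{dx}{x^s}\,ds,\]
where
\begin{multline*}
\Xi(s)=\frac{\psi(m)}d\,\frac{D_\psi^{1-2s}}{\varphi(D_\psi)}
\sum_{(L,dD)=1}\frac{\mu(L)}{L^{1-s}}\sum_{m'}\frac{t_L(m,m')}{m'^{\,1-s}}\\
\times\sum_{(c_1,D_\psi)=1}\mathfrak d(LDdc_1)\frac{\mu(c_1)S(m',0;c_1)}{\varphi(c_1)c_1^{2s}}.
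\end{multline*}
This is $\zeta(2)^{-1}$ times an Euler product. Let $p^a\,\|\,m$ and $p\nmid dD$. Apart
from the factor $\psi(p^a)$, the terms with $p\nmid L$ and with $p\mid L$ give
\[\frac{p\,\theta_a(s)+p^{a(s-1)}}{p+1}\qquad\text{and}\qquad
-\frac{p^s}{p+1}\sum_bt_p^1(a,b)\theta_b(s)\]
respectively. If $p\mid dD$ and $p^j\,\|\,d$, then $p\nmid L$, and we get
$p^{1-j}\theta_a(s)/(p+1)$, with the stated modification when $p\mid D_\psi$. Thus
$\Xi(s)=\M_{\psi,s}(u(m)z(d))$. The contour may be moved freely within $0<\Re s<1$, and
part (a) follows.

\subsection{The average without the root number}
For part (b), let $X=Q^{2-2\delta}$. Use \eqref{trunc} with $Z\ge N$, followed by
\eqref{pet0} and Lemma \ref{structure}(a). A modulus $c$ is divisible by $\lle1$ levels
$M$. So the Kloosterman terms are bounded by a combination, of total weight $\lle1$, of
sums
\[\sum_{c\asymp C}\frac1c\Bigl|\sum_{n\asymp Y}\frac{b_n}{\sqrt{\ell n}}S(\ell n,1;c)
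J_T\Bigl(\frac{\sqrt{\ell n}}c\Bigr)\Bigr|,\qquad Y\le X,\quad C=\frac{\sqrt{\ell Y}}T.\]
By \eqref{mellinJ}, the Cauchy-Schwarz inequality and \eqref{LS}, such a sum is
\[\lle\frac{\min(T,T^{-1})}{C\sqrt\ell}(C^2T_1)^{1/2}(C^2T_1+\ell Y)^{1/2}
\ll\sqrt Y\le Q^{1-\delta}.\]

In the diagonal terms we use the elementary estimate
\[\sum_{(M,Ld)=1}\mu^2(M)\Phi\Bigl(\frac{LM}Q\Bigr)-\mathfrak d(Ld)\frac QL\int\Phi\lle\sqrt Q.\]
Since $|t_p^0|\le1/p$, the total error is $\lle\sqrt Q$, including the error from
extending the sum over $L$ to infinity. The main term is $\zeta(2)^{-1}Q\int\Phi$ times a
product of local functionals. The value of the local functional on $u(p^a)z(p^j)$ is
\[\one_{a=0}-\frac{t_p^0(a,0)}{p+1}\quad\text{if }j=0,\qquad
\frac{p^{1-j}}{p+1}\one_{a=0}\quad\text{if }j\ge1.\]
By \eqref{t}, this is $1-p^{-1}$ times \eqref{M0}. This proves part (b), and completes the
proof of Proposition \ref{key}.\qed

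\end{document}
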